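\documentclass[12pt,reqno]{amsproc}
\usepackage{mathrsfs, amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hs}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Half-sided modular inclusions in type III$_1$ factors]
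{Half-sided modular inclusions in type III$_1$ factors: the converse of Wiesbrock's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L36; Secondary: 46L55, 81T05}
\keywords{Half-sided modular inclusions, Borchers triples, Type III$_1$ factors, Rigid Cartan subalgebras, Perturbations of states}

\begin{abstract}
By a theorem of Wiesbrock, a factor that admits a proper half-sided modular inclusion is of type III$_1$. We prove that the converse is false. A factor with a rigid Cartan subalgebra admits no such inclusion with respect to any faithful normal state, and there are continuum many type III$_1$ factors of this kind with separable predual. None of them is the wedge algebra of a Borchers triple with nontrivial translations. In the positive direction, we show that every proper half-sided modular inclusion of factors with separable predual has a unique vacuum after an arbitrarily small perturbation of the state. Consequently, the tensor product of an arbitrary factor with separable predual and the injective type III$_1$ factor is the algebra of a Borchers triple with unique vacuum.
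\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of which factors carry a half-sided modular inclusion.

Let $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\xi$, and let $\sigma^\varphi$ be the modular group of the corresponding state $\varphi$. An inclusion $\N\subseteq\M$ is \emph{half-sided modular} if $\xi$ is cyclic for $\N$ and $\sigma^\varphi_t(\N)\subseteq\N$ for all $t\le0$. By the work of Borchers \cite{Borchers}, Wiesbrock \cite{Wiesbrock}, and Araki and Zsid\'o \cite{AZ}, this happens exactly when $\N=U(1)\M U(-1)$ for a unitary group $U$ with positive generator that fixes $\xi$ and satisfies $U(a)\M U(-a)\subseteq\M$ for $a\ge0$. One calls $(\M,U,\xi)$ a one-dimensional \emph{Borchers triple}. It has a \emph{unique vacuum} if the multiples of $\xi$ are the only vectors fixed by $U$. Half-line algebras of conformal nets and wedge algebras of quantum field theories have this structure, and a conformal net can be rebuilt from it when $\xi$ is cyclic for $\N'\cap\M$ (see \cite{GLW}).

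Wiesbrock showed in \cite{Wiesbrock} that, if $\M$ is a factor and $\N\neq\M$, then $\M$ is of type III$_1$ (see also Longo \cite{Longo}). Besides the inclusions that come from local nets, examples have been obtained from free probability \cite{DLR,LTU}, from warped convolution \cite{LS} and from twisted Fock spaces \cite{CL}. To our knowledge, no restriction on $\M$ other than its type was known. This leaves the following question.

\vspace{0.2cm}
\emph{Does every type {\rm III}$_1$ factor with separable predual admit a proper half-sided modular inclusion with respect to some faithful normal state?}
\vspace{0.2cm}

A closely related converse is true. A nontrivial von Neumann algebra with an ergodic modular group is a type III$_1$ factor \cite{Longo}, and Marrakchi and Vaes proved in \cite{MV} that every type III$_1$ factor with separable predual has a state with ergodic modular group. They went on to ask whether the modular group can be made mixing, or can be given Lebesgue spectrum (Section 4 of \cite{MV}). The next property in the ergodic hierarchy is the Kolmogorov property. For a modular group it amounts to a half-sided modular inclusion with unique vacuum (see \cite{OFLLM} and Remark \ref{rem:K}).

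Our first aim is to answer the question above in the negative. Since the state is free to vary, the obstruction has to be a property of the factor itself. We find one in Popa's relative property (T) \cite{Popa}. A Cartan subalgebra of $\M$ will be called \emph{rigid} if it has this property inside the centralizer of some faithful normal state (see Definition \ref{def:rigid}). That state need not be related to the state of the inclusion.

\vspace{0.2cm}
\textsc{Theorem} \ref{thm:A}.
{\em Let $\M$ be a factor with separable predual and a rigid Cartan subalgebra. If $\N\subseteq\M$ is half-sided modular with respect to some faithful normal state, then $\N=\M$.}

\vspace{0.2cm}
\textsc{Corollary} \ref{cor:A}.
{\em There are continuum many pairwise non-isomorphic type {\rm III}$_1$ factors with separable predual that admit no proper half-sided modular inclusion. One such factor is
\[
L^\infty(\R^2)\rtimes\big(\mathbb Q^2\rtimes GL_2(\mathbb Q)\big).
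\]}

Thus the theorem of Marrakchi and Vaes does not extend to the Kolmogorov property. Their question on mixing is not addressed here. It also follows that these factors are not wedge algebras in any spacetime dimension (see Corollary \ref{cor:wedge}).

Our second aim is to enlarge the class of factors for which the answer is positive. Proper inclusions are easy to produce by tensor products and crossed products, but their vacuum is then degenerate (see Example \ref{ex:tensor}). As $\M$ is a factor, the degeneracy cannot be removed by a central decomposition. We show that it can always be removed by perturbing the state, with both algebras kept fixed.

\vspace{0.2cm}
\textsc{Theorem} \ref{thm:B}.
{\em Let $\M$ be a factor with separable predual and let $\N\neq\M$ be a von Neumann subalgebra. Among the faithful normal states for which $\N\subseteq\M$ is half-sided modular, those for which the vacuum is unique form a dense $G_\delta$ set in the norm topology.}

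\vspace{0.2cm}
Write $R_\infty$ for the injective type III$_1$ factor with separable predual.

\vspace{0.2cm}
\textsc{Corollary} \ref{cor:B}.
{\em For every factor $\Q$ with separable predual, $\Q\ovt R_\infty$ is the algebra of a one-dimensional Borchers triple with unique vacuum.}
\vspace{0.2cm}

In particular, the obstruction in Theorem \ref{thm:A} disappears after tensoring with $R_\infty$.

The proof of Theorem \ref{thm:A} treats the translations as a deformation of the identity, in the manner of Popa \cite{Popa}. The proof of Theorem \ref{thm:B} uses Baire category and semicontinuity, as in \cite{MV}. Its last step relies on the recent solution of Connes' bicentralizer problem by Houdayer and Marrakchi \cite{HM}. Theorem \ref{thm:A} does not depend on that result.

The rest of the paper consists of five sections. Section 2 fixes notation and describes the tail algebra of a half-sided modular inclusion. Section 3 deals with rigid Cartan subalgebras and gives a criterion for an endomorphism to be surjective. Theorem \ref{thm:A} and its consequences are proved in section 4. In section 5, we construct bounded sequences in $\N$ that almost commute with the state and are orthogonal to the tail algebra. They provide the perturbations used in section 6 to prove Theorem \ref{thm:B}.

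\section{Preliminaries and Notation}

All von Neumann algebras in this paper have separable predual. We refer to \cite{Takesaki} for modular theory.

\subsection{Standard form}

Let $\M$ act in standard form on $\Hs$, with conjugation $J$. For $\eta\in\Hs$ and $x\in\M$, we write $\eta x=Jx^*J\eta$. A normal state $\varphi$ is represented by a unique vector $\xi_\varphi$ in the natural cone, and
\begin{equation}\label{eq:PS}
\|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|\le2\|\xi_\varphi-\xi_\psi\|.
\end{equation}

Suppose that $\varphi$ is faithful. Its modular operator satisfies $J\Delta_\varphi^{1/2}x\xi_\varphi=x^*\xi_\varphi$, and $\sigma_t^\varphi=\Ad\Delta_\varphi^{it}$. The centralizer $\M_\varphi$ is the fixed point algebra of $\sigma^\varphi$, and $b\xi_\varphi=\xi_\varphi b$ for $b\in\M_\varphi$. A bounded net $(x_i)$ in $\M$ tends to $0$ strongly if and only if $x_i\xi_\varphi\to0$. In particular, contractions $w_i$ with $\varphi(w_i)\to1$ tend to $I$ in the strong$^*$ topology.

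If a von Neumann subalgebra is globally invariant under $\sigma^\varphi$, then it is the range of a unique $\varphi$-preserving conditional expectation, and $\sigma^\varphi$ restricts to its modular group.

\subsection{Centralizing sequences}

Let $\varphi$ be a faithful normal state on $\M$. A bounded sequence $(b_n)$ in $\M$ is called \emph{$\varphi$-centralizing} if $\|b_n\varphi-\varphi b_n\|\to0$. These sequences form a unital C$^*$-algebra. So do the bounded sequences with $\|b_n\xi_\varphi-\xi_\varphi b_n\|\to0$. By (\ref{eq:PS}) the two C$^*$-algebras have the same unitary elements, so they coincide.

The \emph{bicentralizer} $B(\M,\varphi)$ is the set of all $x\in\M$ such that $[b_n,x]\to0$ strongly for every $\varphi$-centralizing sequence $(b_n)$. The next two results will be used only in section 6.

\begin{theorem}\label{thm:quoted}
Let $\varphi$ be a faithful normal state on $\M$.
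\begin{enumerate}
\item[(i)] If $\M\neq\C I$ and $\M_\varphi=\C I$, then $\M$ is a type {\rm III}$_1$ factor.
\item[(ii)] If $\M$ is a type {\rm III}$_1$ factor, then $B(\M,\varphi)=\C I$.
\end{enumerate}
\end{theorem}

Part (i) is due to Longo \cite{Longo} (see also Lemma 2.1 of \cite{MV}). Part (ii) is Theorem C of \cite{HM}. Other proofs of it are given in \cite{OpenAI,Zhou}.

\subsection{Half-sided modular inclusions}

\begin{definition}
Let $\N$ be a von Neumann subalgebra of $\M$ and let $\varphi$ be a faithful normal state on $\M$. We call $(\N\subseteq\M,\varphi)$ a \emph{half-sided modular inclusion} if
\begin{enumerate}
\item[(i)] $\xi_\varphi$ is cyclic for $\N$;
\item[(ii)] $\sigma_t^\varphi(\N)\subseteq\N$ for all $t\le0$.
\end{enumerate}
It is \emph{proper} if $\N\ne\M$.
\end{definition}

One may require (ii) for $t\ge0$ instead. The passage to $J\N J\subseteq\M'$ exchanges the two conventions and replaces $\M$ by its opposite algebra. The hypotheses of our theorems are not affected by this, so the theorems hold for both signs.

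\begin{theorem}[\cite{Borchers,Wiesbrock,AZ}]\label{thm:BW}
Let $(\N\subseteq\M,\varphi)$ be a half-sided modular inclusion. There is a unitary group $U(a)=e^{iaP}$ with $P\ge0$ such that
\begin{enumerate}
\item[(i)] $U(a)\xi_\varphi=\xi_\varphi$ for all $a\in\R$, and $U(a)\M U(-a)\subseteq\M$ for $a\ge0$;
\item[(ii)] $\Delta_\varphi^{it}U(a)\Delta_\varphi^{-it}=U(e^{-2\pi t}a)$ and $JU(a)J=U(-a)$ for all $a,t\in\R$;
\item[(iii)] $\N=U(1)\M U(-1)$.
\end{enumerate}
Conversely, a unitary group with positive generator that satisfies {\rm (i)} also satisfies {\rm (ii)}, and {\rm (iii)} then defines a half-sided modular inclusion.
\end{theorem}

Whenever a half-sided modular inclusion is fixed, we write $\xi$, $\Delta$, $\sigma$ for $\xi_\varphi$, $\Delta_\varphi$, $\sigma^\varphi$, and we put
\[
\rho_a=\Ad U(a)|_{\M},\qquad \N_a=\rho_a(\M)\qquad(a\ge0).
\]
The maps $\rho_a$ form a semigroup of $\varphi$-preserving normal unital endomorphisms of $\M$, and $\rho_a(x)\to x$ strongly as $a\to0$. Moreover,
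\begin{equation}\label{eq:scale}
\sigma_t\circ\rho_a=\rho_{e^{-2\pi t}a}\circ\sigma_t,\qquad
\sigma_t(\N_a)=\N_{e^{-2\pi t}a}.
\end{equation}

\subsection{Tail algebra}

The \emph{tail algebra} of $(\N\subseteq\M,\varphi)$ is
\[
\T=\bigcap_{t\in\R}\sigma_t(\N)=\bigcap_{a>0}\N_a .
\]
It is globally invariant under $\sigma$. Let $E:\M\to\T$ be the $\varphi$-preserving conditional expectation, and let $e$ be the projection onto $\overline{\T\xi}$, so that $E(x)\xi=ex\xi$.

The next lemma is known. We give the argument to show that it uses only the relations in Theorem \ref{thm:BW}.

\begin{lemma}\label{lem:tail}
With the notation above,
\begin{enumerate}
\item[(i)] every $\rho_a$ is the identity on $\T$;
\item[(ii)] $e\Hs=\ker P$, and hence $E\circ\rho_a=E$;
\item[(iii)] $\M_\varphi\subseteq\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\rho_a(\T)=\T$. Thus $\rho_a|_\T$ is a state-preserving automorphism of $\T$, and so it commutes with $\sigma_t|_\T$. By (\ref{eq:scale}), $\rho_a=\rho_{e^{-2\pi t}a}$ on $\T$. Now let $t\to\infty$.

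(ii) By (i), $e\Hs\subseteq\ker P$. Given $x\in\M$, let $y$ be a weak limit point of $\frac1n\int_n^{2n}\rho_a(x)\,da$. Then $y\in\T$, and $y\xi$ is the projection of $x\xi$ onto $\ker P$ by the mean ergodic theorem. Hence $\ker P\subseteq e\Hs$.

(iii) Let $x\in\M_\varphi$. By Theorem \ref{thm:BW} (ii), the number $\|U(a)x\xi-x\xi\|$ does not depend on $a>0$. It is therefore $0$, and $x=E(x)$ by (ii).
\end{proof}

In particular, the vacuum is unique if and only if $\T=\C I$.

\begin{remark}\label{rem:K}
The flow $\sigma^\varphi$ has the \emph{Kolmogorov property} if there is a von Neumann subalgebra $\N$ such that $\sigma^\varphi_t(\N)\subseteq\N$ for $t\le0$, and the algebras $\sigma^\varphi_t(\N)$ generate $\M$ and have intersection $\C I$. In this case $\xi_\varphi$ is cyclic for $\N$. Indeed, if $\eta\perp\N\xi_\varphi$ and $x\in\N$, then $t\mapsto\langle\Delta_\varphi^{it}x\xi_\varphi,\eta\rangle$ vanishes on a half-line. It is the boundary value of a function analytic in a strip, so it vanishes identically, and $\eta=0$. Thus the Kolmogorov property is equivalent to the existence of a half-sided modular inclusion with unique vacuum.
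\end{remark}

The following example shows that the tail algebra can be an arbitrary factor.

\begin{example}\label{ex:tensor}
Two nested half-lines in the $U(1)$-current net, together with the vacuum state, give a proper half-sided modular inclusion $(\mathcal L\subseteq R_\infty,\varphi_0)$ with unique vacuum (see \cite{GF,GLW,Haagerup}). Let $\Q$ be a factor with a faithful normal state $\omega$. Then
\[
(\Q\ovt\mathcal L\subseteq\Q\ovt R_\infty,\ \omega\otimes\varphi_0)
\]
is a proper half-sided modular inclusion of factors, and its tail algebra is $\Q\otimes\C I$.
\end{example}

\section{Rigid Cartan Subalgebras in Factors}

Throughout this section, $\M$ is a factor in standard form on $\Hs$. A \emph{Cartan subalgebra} of $\M$ is a maximal abelian subalgebra $\A$ that is the range of a faithful normal conditional expectation and whose normalizing unitaries generate $\M$.

\subsection{A rigidity condition}

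The condition below says that $\A\subseteq\M_\psi$ is a rigid inclusion of finite von Neumann algebras in the sense of Section 4 of \cite{Popa}.

\begin{definition}\label{def:rigid}
A Cartan subalgebra $\A$ of $\M$ is \emph{rigid} if there is a faithful normal state $\psi$ on $\M$ with $\A\subseteq\M_\psi$ and the following property. For every $\epsilon>0$, there are a finite set $F\subseteq\M_\psi$ and $\delta>0$ such that, whenever $\eta$ is a unit vector in a Hilbert $\M_\psi$-bimodule and
\begin{enumerate}
\item[(i)] the states $x\mapsto\langle x\eta,\eta\rangle$ and $x\mapsto\langle\eta x,\eta\rangle$ are within $\delta$ of $\psi|_{\M_\psi}$ in norm,
\item[(ii)] $\|y\eta-\eta y\|\le\delta$ for all $y\in F$,
\end{enumerate}
there is a vector $\eta_0$ with $\|\eta-\eta_0\|\le\epsilon$ and $x\eta_0=\eta_0x$ for all $x\in\A$.
\end{definition}

Let $\mathcal R$ be a countable nonsingular Borel equivalence relation on the torus $\mathbb T^2$ with Haar measure. The Feldman--Moore algebra $L(\mathcal R)$ has $L^\infty(\mathbb T^2)$ as a Cartan subalgebra. Let $\psi$ be the Haar integral composed with the conditional expectation onto this subalgebra. Then $\Delta_\psi$ is multiplication by the Radon--Nikodym cocycle on $L^2(\mathcal R)$ (see \cite{FM}).

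\begin{proposition}\label{prop:relations}
Assume that $\mathcal R$ contains the orbit relation of the action of $SL_2(\Z)$ on $\mathbb T^2$.
\begin{enumerate}
\item[(i)] $L(\mathcal R)$ is a full factor, and $L^\infty(\mathbb T^2)$ is a rigid Cartan subalgebra of it.
\item[(ii)] Let $S$ be a countable dense subgroup of $\R_+^*$. If the Radon--Nikodym cocycle has values in $S$ and takes each of these values on a non-null set, then $L(\mathcal R)$ is of type {\rm III}$_1$ and Connes' invariant $\operatorname{Sd}(L(\mathcal R))$ equals $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\M=L(\mathcal R)$ and $\A=L^\infty(\mathbb T^2)$.

(i) The characters of $\mathbb T^2$ and the unitaries implementing $SL_2(\Z)$ lie in $\M_\psi$. They give a homomorphism $\pi$ from $\Lambda=\Z^2\rtimes SL_2(\Z)$ into the unitary group of $\M_\psi$, with $\pi(\Z^2)''=\A$. An element of $\pi(\Lambda)'\cap\M$ lies in $\A$ and is invariant under $SL_2(\Z)$, so it is a scalar. Hence $\M_\psi$ and $\M$ are factors.

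The pair $(\Lambda,\Z^2)$ has property (T) (see Section 4.2 of \cite{BHV}), and $\Z^2$ is normal in $\Lambda$. So there are a finite set $F_0\subseteq\Lambda$ and $\kappa>0$ such that, for every unitary representation $\Pi$ of $\Lambda$ and every vector $\eta$,
\begin{equation}\label{eq:T}
\operatorname{dist}\big(\eta,\ \{\text{$\Z^2$-invariant vectors}\}\big)\le\kappa\max_{g\in F_0}\|\Pi(g)\eta-\eta\|.
\end{equation}
Applying this to $\Pi(g)\eta=\pi(g)\eta\pi(g)^*$ on an $\M_\psi$-bimodule, we see that $\A$ is rigid.

Let $(x_n)$ be a bounded sequence in $\M$ with $[x_n,y]\to0$ strongly for every $y\in\M$. We apply (\ref{eq:T}) to the vectors $x_n\xi_\psi$ in $\Hs$. As $\A$ is maximal abelian, the space of $\Z^2$-invariant vectors is $\overline{\A\xi_\psi}=L^2(\mathbb T^2)$. Hence there are $f_n\in L^2(\mathbb T^2)$ with $\|x_n\xi_\psi-f_n\|\to0$, and the $f_n$ are asymptotically invariant under $SL_2(\Z)$. This group is nonamenable and acts on $\Z^2\setminus\{0\}$ with amenable stabilizers. So it has no almost invariant unit vectors in $L^2(\mathbb T^2)\ominus\C$. It follows that $x_n-\psi(x_n)I\to0$ strongly. By Section 3 of \cite{Connes74}, $\M$ is full.

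(ii) The operator $\Delta_\psi$ is diagonalizable with point spectrum $S$, and $\M_\psi$ is a factor. By Corollary 3.2.7 of \cite{Connes73}, $\M$ is of type III$_1$. Since $\M$ is full, Section 4 of \cite{Connes74} gives $\operatorname{Sd}(\M)=S$.
\end{proof}

\begin{example}\label{ex:S}
For $\lambda>0$, let $T_\lambda$ be the homeomorphism of $\mathbb T=\R/\Z$ that fixes $0$, has slope $\lambda$ on $[0,\frac1{1+\lambda}]$, and has slope $\lambda^{-1}$ on $[\frac1{1+\lambda},1]$. Given a countable dense subgroup $S$ of $\R_+^*$, let $\mathcal R_S$ be generated by $SL_2(\Z)$ and the maps $T_\lambda\times\operatorname{id}$ with $\lambda\in S$. Both parts of Proposition \ref{prop:relations} apply to $\mathcal R_S$.
\end{example}

\begin{example}\label{ex:affine}
The affine action of $\mathbb Q^2\rtimes GL_2(\mathbb Q)$ on $\R^2$ is essentially free and ergodic, so its crossed product is a factor. The corner defined by the square $[0,1)^2$ is $L(\mathcal R)$, where $\mathcal R$ is the restriction of the orbit relation to the square. When the square is identified with $\mathbb T^2$, Proposition \ref{prop:relations} applies to $\mathcal R$ with $S=\mathbb Q_+^*$. The crossed product is therefore of type III$_1$. In particular it is isomorphic to this corner, and so it has a rigid Cartan subalgebra.
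\end{example}

\subsection{Intertwiners and the flip}

Let $\A$ be a Cartan subalgebra of $\M$. For a normal unital $*$-endomorphism $\rho$ of $\M$, put
\[
\mathscr I(\rho)=\{v\in\M:\ \rho(x)v=vx\ \text{ for all }x\in\A\}.
\]
This is a weakly closed right $\A$-module. If $v,w\in\mathscr I(\rho)$, then $vw^*$ commutes with $\rho(\A)$, and
\begin{equation}\label{eq:inA}
w^*yv\in\A'\cap\M=\A\qquad\text{for all }y\in\rho(\A)'\cap\M.
\end{equation}
In particular $|v|\in\A$, so the partial isometry in the polar decomposition of $v$ belongs to $\mathscr I(\rho)$. If $u$ is a unitary normalizing $\A$, then $v^u=\rho(u)vu^*$ also belongs to $\mathscr I(\rho)$.

The unitary $W$ in the next proof plays the role of the statistics operator of Doplicher, Haag and Roberts \cite{DHR}.

\begin{proposition}\label{prop:flip}
If $\mathscr I(\rho)\ne\{0\}$ and $\rho^2(\M)'\cap\M=\C I$, then $\rho(\M)=\M$.
\end{proposition}

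\begin{proof}
Write $\mathscr I=\mathscr I(\rho)$. The closed linear span of $\mathscr I\Hs$ is nonzero and invariant under $\M'$. It is invariant under $\rho(\M)$ because $\rho(u)v=v^uu$ for normalizing unitaries $u$. Its projection thus lies in $\rho(\M)'\cap\M\subseteq\rho^2(\M)'\cap\M=\C I$. So the range projections of the elements of $\mathscr I$ have supremum $I$. By normality the same holds for $\rho(\mathscr I)$. Therefore the vectors $\rho(v)w\eta$, with $v,w\in\mathscr I$ and $\eta\in\Hs$, span a dense subspace of $\Hs$.

For $v,w,v_1,w_1\in\mathscr I$, it follows from (\ref{eq:inA}) that
\begin{equation}\label{eq:gram}
\big(\rho(v_1)w_1\big)^*\rho(v)w=w_1^*\rho(v_1^*v)w=(w_1^*w)(v_1^*v).
\end{equation}
Since $\A$ is abelian, the right side does not change when $(v,v_1)$ and $(w,w_1)$ are exchanged. Hence there is a unitary $W$ on $\Hs$ such that
\[
W\rho(v)w=\rho(w)v\qquad\text{for all }v,w\in\mathscr I.
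\]
It commutes with $\M'$, so $W\in\M$. For a normalizing unitary $u$ we have $\rho^2(u)\rho(v)w=\rho(v^u)w^uu$, and so
\[
W\rho^2(u)\rho(v)w=\rho(w^u)v^uu=\rho^2(u)\rho(w)v=\rho^2(u)W\rho(v)w .
\]
Thus $W\in\rho^2(\M)'\cap\M=\C I$. If $0\ne v\in\mathscr I$, then $\rho(v)v\neq0$ by (\ref{eq:gram}), and $W\rho(v)v=\rho(v)v$. So $W=I$, that is,
\begin{equation}\label{eq:sym}
\rho(v)w=\rho(w)v\qquad\text{for all }v,w\in\mathscr I.
\end{equation}

Choose a maximal family $\{v_i\}$ of nonzero partial isometries in $\mathscr I$ with mutually orthogonal ranges, and put $p=I-\sum_iv_iv_i^*$. Then $p\mathscr I\subseteq\mathscr I$. Maximality gives $p\mathscr I=\{0\}$, and hence $p=0$. For $i\ne j$, (\ref{eq:gram}) and (\ref{eq:sym}) give
\[
(v_j^*v_j)(v_i^*v_i)=\big(\rho(v_i)v_j\big)^*\rho(v_i)v_j
=\big(\rho(v_i)v_j\big)^*\rho(v_j)v_i=(v_j^*v_i)(v_i^*v_j)=0 .
\]
So the initial projections are mutually orthogonal too, and $v=\sum_iv_i$ is an element of $\mathscr I$ with $vv^*=I$. Now $\rho(I-v^*v)=v(I-v^*v)v^*=0$. As $\M$ is a factor, $\rho$ is injective, and so $v$ is unitary.

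The endomorphism $\theta=\Ad v^*\circ\rho$ is the identity on $\A$. For every normalizing unitary $u$, the element $\theta(u)u^*=v^*v^u$ is a unitary in $\A\subseteq\theta(\M)$, whence $u\in\theta(\M)$. Therefore $\theta$ is surjective, and so is $\rho$.
\end{proof}

\section{Factors without Half-sided Modular Inclusions}

In this section, $\M$ is a factor with a rigid Cartan subalgebra $\A$, and $\psi$ is a state as in Definition \ref{def:rigid}.

\subsection{Triviality of the relative commutant}

Fix a half-sided modular inclusion $(\N\subseteq\M,\varphi)$, with endomorphisms $\rho_a$ as in section 2.

\begin{lemma}\label{lem:va}
There are contractions $v_a\in\mathscr I(\rho_a)$, $a>0$, such that $v_a\to I$ strongly as $a\to0$.
\end{lemma}

\begin{proof}
For each $a>0$, regard $\Hs$ as an $\M_\psi$-bimodule by $x\cdot\eta\cdot y=\rho_a(x)\eta y$. The right state of $\xi_\psi$ is $\psi$ and its left state is $\psi\circ\rho_a$. As $a\to0$,
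\[
\|\psi\circ\rho_a-\psi\|\le2\|U(-a)\xi_\psi-\xi_\psi\|\to0,
\]
and $\rho_a(y)\xi_\psi-\xi_\psi y=(\rho_a(y)-y)\xi_\psi\to0$ for every $y\in\M_\psi$. Let $\eta_a$ be the orthogonal projection of $\xi_\psi$ onto the space of $\A$-central vectors of this bimodule. Since $\A$ is rigid, $\eta_a\to\xi_\psi$.

The vector $\eta_a$ belongs to the closed convex hull of the vectors
\[
\rho_a(u)\xi_\psi u^*=\rho_a(u)u^*\xi_\psi,
\]
where $u$ runs through the unitary group of $\A$. By weak compactness of the unit ball of $\M$, we have $\eta_a=v_a\xi_\psi$ for a contraction $v_a\in\M$. For $x\in\A$,
\[
\rho_a(x)v_a\xi_\psi=v_a\xi_\psi x=v_ax\xi_\psi .
\]
Since $\xi_\psi$ is separating, $v_a\in\mathscr I(\rho_a)$ and $v_a\to I$ strongly.
\end{proof}

\begin{lemma}\label{lem:irreducible}
$\N_a'\cap\M=\C I$ for every $a>0$.
\end{lemma}

\begin{proof}
Put $\mathcal C_a=\N_a'\cap\M$. These algebras increase with $a$. Let $\delta_a=\sigma_t$, where $e^{-2\pi t}=a$. By (\ref{eq:scale}), $\delta_a(\mathcal C_b)=\mathcal C_{ab}$.

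Let $v_a$ be as in Lemma \ref{lem:va} and put $w_a=\delta_a^{-1}(v_a)$. Then $\varphi(w_a)=\varphi(v_a)\to1$, so $w_a\to I$ in the strong$^*$ topology as $a\to0$. By (\ref{eq:inA}),
\[
w_a^*\,\mathcal C_1w_a=\delta_a^{-1}(v_a^*\,\mathcal C_av_a)\subseteq\delta_a^{-1}(\A).
\]
Thus $w_a^*xw_a$ and $w_a^*yw_a$ commute for all $x,y\in\mathcal C_1$. Letting $a\to0$, we find that $\mathcal C_1$ is abelian.

It follows that the algebras $\mathcal C_a$ generate an abelian von Neumann algebra that is globally invariant under $\sigma$. The restriction of $\sigma$ to this algebra is its modular group, which is trivial. Hence $\mathcal C_a=\mathcal C_1$ for all $a>0$. An element of $\mathcal C_1$ therefore commutes with $\rho_a(x)$ for all $a>0$ and $x\in\M$. Since $\rho_a(x)\to x$ as $a\to0$, it is central in $\M$.
\end{proof}

\subsection{Failure of the converse of Wiesbrock's theorem}

\begin{theorem}\label{thm:A}
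Let $\M$ be a factor with separable predual and a rigid Cartan subalgebra. If $\N\subseteq\M$ is half-sided modular with respect to some faithful normal state, then $\N=\M$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:va}, there is $a>0$ with $\mathscr I(\rho_a)\neq\{0\}$. We have $\rho_a^2(\M)=\N_{2a}$, and this algebra has trivial relative commutant by Lemma \ref{lem:irreducible}. Proposition \ref{prop:flip} gives $\N_a=\M$. By (\ref{eq:scale}), $\N=\M$.
\end{proof}

\begin{corollary}\label{cor:A}
There are continuum many pairwise non-isomorphic type {\rm III}$_1$ factors with separable predual that admit no proper half-sided modular inclusion. One such factor is $L^\infty(\R^2)\rtimes(\mathbb Q^2\rtimes GL_2(\mathbb Q))$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:A} to Examples \ref{ex:S} and \ref{ex:affine}. The factors $L(\mathcal R_S)$ are distinguished by the invariant $\operatorname{Sd}$, and $\R_+^*$ has continuum many countable dense subgroups.
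\end{proof}

By Remark \ref{rem:K}, no faithful normal state on these factors has a modular group with the Kolmogorov property. They are also excluded as wedge algebras.

\begin{corollary}\label{cor:wedge}
Let $\M$ be as in Theorem \ref{thm:A}, acting with a cyclic and separating unit vector $\xi$, and let $d\ge2$. Let $V$ be a strongly continuous unitary representation of $\R^d$ that fixes $\xi$ and has spectrum in the closed forward light cone. If
\[
V(x)\M V(x)^*\subseteq\M\qquad\text{for all }x=(x_0,\dots,x_{d-1})\text{ with }x_1\ge|x_0|,
\]
then $V(x)=I$ for all $x\in\R^d$.
\end{corollary}

\begin{proof}
The groups $U_\pm(a)=V(a,\pm a,0,\dots,0)$ have positive generators. For $a\ge0$, the map $\Ad U_+(a)$ sends $\M$ into itself and $\Ad U_-(a)$ sends $\M'$ into itself. Both $\M$ and $\M'\cong\M^{\rm op}$ have rigid Cartan subalgebras. By Theorems \ref{thm:BW} and \ref{thm:A}, the two half-sided modular inclusions so obtained are not proper, so their tail algebras are $\M$ and $\M'$. By Lemma \ref{lem:tail}, $U_+$ and $U_-$ are trivial. Hence the time translations are trivial, and the spectrum condition forces the spectrum of $V$ to be $\{0\}$.
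\end{proof}

\section{Centralizing Sequences Orthogonal to the Tail Algebra}

In this section, $\M$ is a factor and $(\N\subseteq\M,\varphi)$ is a proper half-sided modular inclusion. We keep the notation $\T$, $E$, $e$ of section 2, and we let $E_0$ be the $\varphi$-preserving conditional expectation onto $\M_\varphi$. Recall that $\M_\varphi\subseteq\T$.

We also fix a self-adjoint unitary $u\in\M_\varphi$ and a sign $\chi$ such that
\begin{equation}\label{eq:uchi}
\text{either}\quad u=I,\ \chi=1,\qquad\text{or}\quad u\notin\C I,\ \chi=-1 .
\end{equation}
For $n\in\mathbb N$, let $\Hs_n$ be the spectral subspace of $\log\Delta$ for $[-\frac1n,\frac1n]$, and put
\[
\mathcal V_n=\{h\in\M:\ h=h^*,\ E(h)=0,\ uhu=\chi h,\ h\xi\in\Hs_n\}.
\]
The $\mathcal V_n$ form a decreasing sequence of real vector spaces. Each of them is invariant under $\sigma$, and under $h\mapsto rhr$ for every projection $r\in\M_\varphi$ that commutes with $u$.

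\subsection{Cut-off in the centralizer}

\begin{lemma}\label{lem:cutoff}
There is a constant $K>0$ such that every $\mathcal V_n$ contains an element $h$ with
\[
E_0(h^2)\le KI\qquad\text{and}\qquad\|h\xi\|\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
We first note that there is $x\in\M\setminus\T$ with $uxu=\chi x$. This is clear if $u=I$, since $\T\neq\M$. Otherwise $u=2z-I$ for a projection $z\ne0,I$. As $\M$ is a factor, it is generated by $z\M(I-z)$, so this set is not contained in $\T$. In both cases, $\eta=(x-E(x))\xi$ is a nonzero vector in $(I-e)\Hs$ with $u\eta u=\chi\eta$.

By Lemma \ref{lem:tail}, $P$ is injective on $(I-e)\Hs$, and on this space
\[
\Delta^{it}P^{is}\Delta^{-it}=e^{-2\pi ist}P^{is}\qquad(s,t\in\R).
\]
The Stone--von Neumann theorem identifies $(I-e)\Hs$ with $L^2(\R)\otimes\mathcal K$ in such a way that $\log\Delta$ is multiplication by the real variable and the two groups generate $\mathcal B(L^2(\R))\otimes\C I$. Left and right multiplications by $\M_\varphi$ commute with both groups, by Lemma \ref{lem:tail} and Theorem \ref{thm:BW} (ii). Hence they act on $\mathcal K$ only.

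Choose a unit vector $\zeta\in\mathcal K$ with $u\zeta u=\chi\zeta$, and unit vectors $f_n\in L^2(\R)$ supported in $[-\frac1{2n},\frac1{2n}]$. Put $\eta_n=f_n\otimes\zeta$. The normal states
\[
\omega_l(b)=\langle b\eta_n,\eta_n\rangle,\qquad\omega_r(b)=\langle\eta_nb,\eta_n\rangle\qquad(b\in\M_\varphi)
\]
do not depend on $n$. Let $\theta_n=\eta_n+J\eta_n$. By the parallelogram law, after replacing $f_n$ by $if_n$ if necessary, we have $1\le\|\theta_n\|\le2$. Since $\varphi$ is faithful, there is $\delta>0$ such that
\begin{equation}\label{eq:ui}
\|r\theta_n\|=\|\theta_nr\|\le\omega_l(r)^{1/2}+\omega_r(r)^{1/2}\le\tfrac1{10}
\end{equation}
for all $n$ and all projections $r\in\M_\varphi$ with $\varphi(r)\le\delta$.

Next we approximate $\theta_n$ by an element of $\mathcal V_n\xi$. Choose $g_n\in L^1(\R)$ such that $\lambda\mapsto\int g_n(t)e^{it\lambda}dt$ has values in $[0,1]$, equals $1$ on $[-\frac1{2n},\frac1{2n}]$, and vanishes outside $[-\frac1n,\frac1n]$. The three maps
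\[
y\mapsto y-E(y),\qquad y\mapsto\tfrac12(y+\chi uyu),\qquad y\mapsto\int_\R g_n(t)\sigma_t(y)\,dt
\]
induce, through $y\mapsto y\xi$, commuting contractions of $\Hs$ that fix $\eta_n$. Take $y\in\M$ with $\|y\xi-\eta_n\|\le\frac1n$ and apply all three maps to it. The result $y_n$ satisfies
\[
E(y_n)=0,\qquad uy_nu=\chi y_n,\qquad y_n\xi\in\Hs_n,\qquad\|y_n\xi-\eta_n\|\le\tfrac1n .
\]
Put $x_n=y_n+y_n^*$. Since $y_n^*\xi=J\Delta^{1/2}y_n\xi$, we have $x_n\in\mathcal V_n$ and $\|x_n\xi-\theta_n\|\to0$.

Let $K=9/\delta$, and let $r_n$ be the spectral projection of $E_0(x_n^2)$ for $[0,K]$. It commutes with $u$ because $x_n^2$ does. Thus $h_n=r_nx_nr_n$ lies in $\mathcal V_n$, and
\[
E_0(h_n^2)\le r_nE_0(x_n^2)r_n\le KI .
\]
For large $n$ we have $\varphi(x_n^2)\le9$, and hence $\varphi(I-r_n)\le\delta$. Then $\|r_n\theta_nr_n\|\ge\frac45$ by (\ref{eq:ui}). As $h_n\xi=r_n(x_n\xi)r_n$, it follows that $\|h_n\xi\|\ge\frac12$ for all large $n$. This suffices, because the spaces $\mathcal V_n$ decrease.
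\end{proof}

\subsection{A fourth moment estimate}

Lemma \ref{lem:cutoff} gives no bound on the operator norm of $h$. We first obtain a bound on a fourth moment, by the random signs computation that underlies Khintchine's inequality.

\begin{lemma}\label{lem:fourth}
Let $K$ be as in Lemma \ref{lem:cutoff}. Every $\mathcal V_n$ contains an element $y$ with
\[
\tfrac18\le\varphi(y^2)\le8K\qquad\text{and}\qquad\varphi(y^4)\le8K\varphi(y^2).
\]
\end{lemma}

\begin{proof}
Let $h\in\mathcal V_n$ be given by Lemma \ref{lem:cutoff}. Let $t_1,\dots,t_m$ be uniformly distributed on $[0,T]$ and let $\epsilon_1,\dots,\epsilon_m$ be uniform signs, all of them independent. Put
\[
h_j=\sigma_{t_j}(h),\qquad y=m^{-1/2}\sum_{j=1}^m\epsilon_jh_j\in\mathcal V_n .
\]
Writing $\mathbb E$ for the mean value, we have $\mathbb E\,\varphi(y^2)=\varphi(h^2)$ and
\begin{equation}\label{eq:fourth}
\mathbb E\,\varphi(y^4)=\frac{\varphi(h^4)}m+\frac{m-1}m\,
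\mathbb E\big(\varphi(h_1^2h_2^2)+\varphi(h_1h_2^2h_1)+\varphi(h_1h_2h_1h_2)\big).
\end{equation}
By the mean ergodic theorem, $A_T=\mathbb E\,\sigma_{t_2-t_1}(h^2)$ converges strongly to $E_0(h^2)$ as $T\to\infty$. Therefore
\begin{align*}
\mathbb E\,\varphi(h_1^2h_2^2)&=\varphi(h^2A_T)\longrightarrow\varphi\big(E_0(h^2)^2\big)\le K\varphi(h^2),\\
\mathbb E\,\varphi(h_1h_2^2h_1)&=\varphi(hA_Th)\longrightarrow\varphi\big(hE_0(h^2)h\big)\le K\varphi(h^2).
\end{align*}
By the Cauchy--Schwarz inequality and symmetry,
\[
\mathbb E\,|\varphi(h_1h_2h_1h_2)|\le\mathbb E\big(\|h_1h_2\xi\|\,\|h_2h_1\xi\|\big)\le\mathbb E\,\varphi(h_1h_2^2h_1).
\]
So, for $T$ and $m$ large, (\ref{eq:fourth}) gives $\mathbb E\,\varphi(y^4)<4K\varphi(h^2)$. It follows that
\[
\mathbb E\big(8K\varphi(y^2)-\varphi(y^4)\big)>4K\varphi(h^2)\ge K .
\]
Hence some value of $y$ satisfies $\varphi(y^4)+K\le8K\varphi(y^2)$. Together with $\varphi(y^2)^2\le\varphi(y^4)$, this gives the three inequalities.
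\end{proof}

\subsection{Bounded centralizing sequences}

We can now truncate. For states with trivial centralizer, a related passage from small spectral bands to uniformly bounded elements is the subject of \cite{OpenAI}. We do not use that result, as we have to allow an arbitrary centralizer.

\begin{lemma}\label{lem:bounded}
There is a $\varphi$-centralizing sequence $(l_n)$ of self-adjoint elements of $\M$ such that $E(l_n)=0$, $ul_nu=\chi l_n$ and $\|l_n\xi\|\ge\frac16$ for all $n$.
\end{lemma}

\begin{proof}
Let $y_n\in\mathcal V_n$ be given by Lemma \ref{lem:fourth}. Put $L=\sqrt{32K}$, let $f(\lambda)=\max\{-L,\min\{\lambda,L\}\}$, and define
\[
l_n=f(y_n)-E(f(y_n)).
\]
Then $\|l_n\|\le2L$ and $E(l_n)=0$. Since $f$ is odd and $u\in\T$, we have $ul_nu=\chi l_n$. From $E(y_n)=0$ and $|f(\lambda)-\lambda|\le\lambda^2/L$, we get
\[
\|(l_n-y_n)\xi\|^2=\|(I-e)(f(y_n)-y_n)\xi\|^2\le\frac{\varphi(y_n^4)}{L^2}\le\frac14\|y_n\xi\|^2 .
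\]
Thus $\|l_n\xi\|\ge\frac12\|y_n\xi\|\ge\frac1{\sqrt{32}}>\frac16$.

The projection $e$ commutes with $J$, so $l_n\xi-\xi l_n=(I-e)(f(y_n)\xi-\xi f(y_n))$. The self-adjoint operators $y_n$ and $Jy_nJ$ commute, and $f$ is $1$-Lipschitz. Using their joint spectral measure and the identity $\xi y_n=\Delta^{1/2}y_n\xi$, we obtain
\[
\|l_n\xi-\xi l_n\|\le\|y_n\xi-\xi y_n\|=\|(I-\Delta^{1/2})y_n\xi\|\le\big(e^{1/(2n)}-1\big)\sqrt{8K}.
\]
The right side tends to $0$.
\end{proof}

It remains to move this sequence into $\N$.

\begin{proposition}\label{prop:sequence}
Let $u$ and $\chi$ be as in {\rm (\ref{eq:uchi})}.
\begin{enumerate}
\item[(i)] There is a $\varphi$-centralizing sequence $(k_n)$ in $\N$ such that $E(k_n)=0$, $uk_nu=\chi k_n$ and $\|k_n\xi\|\ge\frac16$ for all $n$.
\item[(ii)] If $\M_\varphi=\C I$ and $(c_n)$ is a given sequence in $\M$, then $(k_n)$ can be chosen so that, in addition,
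\[
\|c_nk_n\xi\|\ge\tfrac1{12}\|c_n\xi\|-\tfrac1n\|c_n\|\qquad\text{for all }n.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(l_n)$ be as in Lemma \ref{lem:bounded}. By (\ref{eq:scale}),
\[
\big\|\big(\rho_1(\sigma_t(l_n))-\sigma_t(l_n)\big)\xi\big\|=\|(U(e^{2\pi t})-I)l_n\xi\| .
\]
There is $s_n\in\R$ such that this is at most $\frac1n$ for all $t\le s_n$. Take any $t_n\le s_n$ and put $k_n=\rho_1(\sigma_{t_n}(l_n))\in\N$. Since $\|\xi x\|=\|x\xi\|$ for self-adjoint $x$,
\[
\|k_n\xi-\xi k_n\|\le\|l_n\xi-\xi l_n\|+\tfrac2n\longrightarrow0 .
\]
The maps $\rho_1$ and $\sigma_t$ preserve $\varphi$, fix $u$, and send $\ker E$ into itself. So $k_n$ inherits the other three properties from $l_n$.

(ii) By the mean ergodic theorem, the averages over $[s_n-T,s_n]$ of the function
\[
t\mapsto\|c_n\sigma_t(l_n)\xi\|^2=\langle\sigma_{-t}(c_n^*c_n)l_n\xi,l_n\xi\rangle
\]
converge to $\|c_n\xi\|^2\|l_n\xi\|^2$ as $T\to\infty$. We may therefore choose $t_n\le s_n$ with $\|c_n\sigma_{t_n}(l_n)\xi\|\ge\frac1{12}\|c_n\xi\|$. The estimate now follows from $\|(k_n-\sigma_{t_n}(l_n))\xi\|\le\frac1n$.
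\end{proof}

\section{Small Perturbation of the State and Uniqueness of the Vacuum}

Let $\M$ be a factor in standard form on $\Hs$ and let $\N\ne\M$ be a von Neumann subalgebra. Denote by $\mathscr S$ the set of faithful normal states $\psi$ for which $(\N\subseteq\M,\psi)$ is a half-sided modular inclusion, equipped with the norm topology. For $\psi\in\mathscr S$, let $\T_\psi$ be the tail algebra and let $E_\psi$ be the $\psi$-preserving conditional expectation onto it.

\subsection{Semicontinuity of the tail algebra}

For $x\in\M$ and $\psi\in\mathscr S$, put
\[
d_x(\psi)=\|(x-E_\psi(x))\xi_\psi\|=\operatorname{dist}(x\xi_\psi,\T_\psi\xi_\psi).
\]
Part (ii) of the next lemma, and its proof, are adapted from the corresponding statement for centralizers in Section 2 of \cite{MV}.

\begin{lemma}\label{lem:polish}
The following hold.
\begin{enumerate}
\item[(i)] $\mathscr S$ is a Polish space.
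\item[(ii)] Each function $d_x$ is lower semicontinuous on $\mathscr S$.
\item[(iii)] The set $\mathscr G$ of states at which all the functions $d_x$, $x\in\M$, are continuous is dense in $\mathscr S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard fact that, if faithful normal states $\psi_n$ converge in norm to a faithful state $\psi$, then $\Delta_{\psi_n}^{it}\to\Delta_\psi^{it}$ strongly for every $t$ (see Section IX.1 of \cite{Takesaki}).

(i) Let $\{\zeta_j\}$ be a dense sequence in $\Hs$. The vector $\xi_\psi$ is cyclic for $\N$ if and only if $\operatorname{dist}(\zeta_j,\N\xi_\psi)<1/k$ for all $j$ and $k$. By (\ref{eq:PS}), this defines a $G_\delta$ subset of the Polish space of normal states. Its elements are faithful, since $J\xi_\psi=\xi_\psi$. By the fact just recalled, $\mathscr S$ is closed in this subset.

(ii) Let $\psi_n\to\psi$ in $\mathscr S$. Passing to a subsequence, we may assume that $d_x(\psi_n)$ converges to the lower limit of the original sequence and that $y_n=E_{\psi_n}(x)$ converges weakly to some $y$. For each $t$, the elements $\sigma_t^{\psi_n}(y_n)$ lie in $\N$ and converge weakly to $\sigma_t^\psi(y)$. Hence $y\in\T_\psi$. As $(x-y_n)\xi_{\psi_n}\to(x-y)\xi_\psi$ weakly,
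\[
d_x(\psi)\le\|(x-y)\xi_\psi\|\le\lim_nd_x(\psi_n).
\]

(iii) Let $\{x_j\}$ be a strongly dense sequence in the unit ball of $\M$. A real-valued semicontinuous function on a Polish space is continuous at every point of a dense $G_\delta$ set. So the states $\varphi$ at which all $d_{x_j}$ are continuous are dense. For such a state and a contraction $x$, the inequality $|d_x(\psi)-d_{x_j}(\psi)|\le\|(x-x_j)\xi_\psi\|$ gives
\[
\limsup_{\psi\to\varphi}|d_x(\psi)-d_x(\varphi)|\le2\inf_j\|(x-x_j)\xi_\varphi\|=0 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:commute}
Let $\varphi\in\mathscr G$ and $x\in\T_\varphi$. If $(k_n)$ is a $\varphi$-centralizing sequence in $\N$ with $E_\varphi(k_n)=0$ for all $n$, then $\|[k_n,x]\xi_\varphi\|\to0$.
\end{lemma}

\begin{proof}
For a unitary $w\in\N$, put $\varphi_w=\varphi(w^*\cdot\,w)$. The vector $\xi_{\varphi_w}=wJwJ\xi_\varphi$ is cyclic for $\N$, and $\sigma_t^{\varphi_w}(\N)=w\sigma_t^\varphi(\N)w^*$. Hence $\varphi_w\in\mathscr S$ and $\T_{\varphi_w}=w\T_\varphi w^*$. Consequently
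\begin{equation}\label{eq:conj}
d_x(\varphi_w)=d_{w^*xw}(\varphi).
\end{equation}

Taking real and imaginary parts and rescaling, we may assume that the $k_n$ are self-adjoint contractions. Fix $s>0$ and let $w_n=e^{isk_n}\in\N$. This sequence is $\varphi$-centralizing, so $\varphi_{w_n}\to\varphi$. Since $\varphi\in\mathscr G$, we get $d_x(\varphi_{w_n})\to d_x(\varphi)=0$. By Taylor's formula,
\[
\|w_n^*xw_n-x+is[k_n,x]\|\le2s^2\|x\| .
\]
Here $E_\varphi(x)=x$ and $E_\varphi([k_n,x])=0$. So (\ref{eq:conj}) yields
\[
s\|[k_n,x]\xi_\varphi\|\le d_x(\varphi_{w_n})+2s^2\|x\| .
\]
Thus $\limsup_n\|[k_n,x]\xi_\varphi\|\le2s\|x\|$ for every $s>0$.
\end{proof}

\subsection{Generic uniqueness of the vacuum}

\begin{theorem}\label{thm:B}
Let $\M$ be a factor with separable predual and let $\N\neq\M$ be a von Neumann subalgebra. Among the faithful normal states for which $\N\subseteq\M$ is half-sided modular, those for which the vacuum is unique form a dense $G_\delta$ set in the norm topology.
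\end{theorem}

\begin{proof}
Let $\{x_j\}$ be a strongly dense sequence in the unit ball of $\M$. The functions
\[
\psi\mapsto\|(x_j-\psi(x_j)I)\xi_\psi\|-d_{x_j}(\psi)
\]
are nonnegative, and they are upper semicontinuous on $\mathscr S$ by Lemma \ref{lem:polish}. They all vanish at $\psi$ exactly when $\T_\psi=\C I$. So the set in question is a $G_\delta$. To prove that it is dense, we fix $\varphi\in\mathscr G$ and show that $\T=\T_\varphi$ is trivial.

We first show that $\M_\varphi=\C I$. If not, $\M_\varphi$ contains a self-adjoint unitary $u\notin\C I$, and $u\in\T$ by Lemma \ref{lem:tail}. Let $(k_n)$ be given by Proposition \ref{prop:sequence} (i) with $\chi=-1$. Then
\[
\|[k_n,u]\xi\|=2\|uk_n\xi\|\ge\tfrac13\qquad\text{for all }n,
\]
which contradicts Lemma \ref{lem:commute}.

We next show that $\T=B(\T,\varphi|_\T)$. Let $x\in\T$ and let $(b_n)$ be a $\varphi|_\T$-centralizing sequence in $\T$. It is $\varphi$-centralizing in $\M$, because $\varphi=\varphi\circ E$. Put $c_n=[b_n,x]$, and let $(k_n)$ be given by Proposition \ref{prop:sequence} (ii) with $u=I$. Both $(k_n)$ and $(b_nk_n)$ are $\varphi$-centralizing sequences in $\N\cap\ker E$. Since
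\[
c_nk_n=[b_nk_n,x]-b_n[k_n,x],
\]
Lemma \ref{lem:commute} gives $\|c_nk_n\xi\|\to0$. By the estimate in Proposition \ref{prop:sequence} (ii), $\|c_n\xi\|\to0$. Thus $[b_n,x]\to0$ strongly, and $x\in B(\T,\varphi|_\T)$.

Finally, suppose that $\T\neq\C I$. The centralizer of $\varphi|_\T$ is $\T\cap\M_\varphi=\C I$. By Theorem \ref{thm:quoted}, $\T$ is a type III$_1$ factor and $B(\T,\varphi|_\T)=\C I$. This contradicts the preceding paragraph.
\end{proof}

\subsection{Examples}

By Theorem \ref{thm:B}, a factor other than $\C$ is the algebra of a one-dimensional Borchers triple with unique vacuum if and only if it admits a proper half-sided modular inclusion. The second condition is much easier to verify.

\begin{corollary}\label{cor:B}
For every factor $\Q$ with separable predual, $\Q\ovt R_\infty$ is the algebra of a one-dimensional Borchers triple with unique vacuum.
\end{corollary}

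\begin{proof}
For the inclusion in Example \ref{ex:tensor}, the set $\mathscr S$ is nonempty. By Theorem \ref{thm:B}, it contains a state for which the vacuum is unique. Theorem \ref{thm:BW} provides the triple.
\end{proof}

The same proof works with $R_\infty$ replaced by any factor that admits a proper half-sided modular inclusion. Our last example shows that fullness and a property (T) subalgebra with expectation are not enough for the conclusion of Theorem \ref{thm:A}.

\begin{example}
Let $(\mathcal L\subseteq R_\infty,\varphi_0)$ be as in Example \ref{ex:tensor}, and let $\Gamma$ be a countably infinite group. Form the infinite tensor product $(\M_\Gamma,\varphi_\Gamma)=\bigotimes_\Gamma(R_\infty,\varphi_0)$, and let $\N_\Gamma$ be the subalgebra generated by the copies of $\mathcal L$. The Bernoulli action of $\Gamma$ is outer and preserves $\N_\Gamma$ and $\varphi_\Gamma$. Hence $\M_\Gamma\rtimes\Gamma$ is a factor, and
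\[
\N_\Gamma\rtimes\Gamma\subseteq\M_\Gamma\rtimes\Gamma
\]
is half-sided modular for the dual state. The inclusion is proper, since the canonical conditional expectation maps the smaller algebra onto $\N_\Gamma\neq\M_\Gamma$. Its tail algebra contains the group von Neumann algebra of $\Gamma$.

By Theorem \ref{thm:B}, there are states arbitrarily close to the dual state for which the same inclusion is half-sided modular with unique vacuum. When $\Gamma$ is nonamenable, in particular when it has property (T), the factor $\M_\Gamma\rtimes\Gamma$ is full (see Section 2 of \cite{VV}).
\end{example}

\end{document}
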